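\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ML}{\widetilde{\Lambda}}
\newcommand{\MLalg}{\widetilde{\Lambda}^{1,1}_{\mathbb Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}

\title[Symplectic birational self-maps via Hermite's inequality]{Symplectic birational self-maps of hyperk\"ahler manifolds of K3$^{[n]}$-type via Hermite's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
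Dutta, Mattei and Prieto--Monta\~nez showed that a non-trivial symplectic birational self-map of finite order forces a projective hyperk\"ahler manifold of K3$^{[n]}$-type to be a moduli space of stable twisted sheaves on a K3 surface. We give a short proof in which Hermite's elementary bound for the minimum of a quadratic form replaces the Leech lattice and the classification results of the original argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact hyperk\"ahler (\textsl{HK}) manifold has K3$^{[n]}$-type, $n\geq 2$, when it is deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface. Moduli spaces of stable twisted sheaves on K3 surfaces are special members of this deformation class. The purpose of this note is to simplify the proof of the following theorem of Dutta, Mattei and Prieto--Monta\~nez \cite[Thm.\ 1.1]{DMP}. Recall that a birational self-map is \textsl{symplectic} if it preserves the holomorphic symplectic form $\sigma$.

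\begin{theorem}\label{ThmMain}
If a projective HK manifold $X$ of K3$^{[n]}$-type has a symplectic birational self-map $g\neq\Id$ of finite order, then $X$ is isomorphic to a moduli space of stable (twisted) sheaves on a K3 surface.
\end{theorem}

As in \cite{DMP}, the problem is to find an isotropic algebraic class in the Mukai lattice of $X$. There, involutions acting non-trivially on the discriminant group are handled by Nikulin's classification of hyperbolic $2$-elementary lattices. For the other maps, a co-invariant lattice is embedded in the even unimodular lattice of signature $(1,25)$ and then moved into the Leech lattice. The tables of H\"ohn and Mason \cite{HM16} show that its rank is large enough for Meyer's theorem to apply.

We use Meyer's theorem at the start instead: if there is no isotropic algebraic class, the co-invariant lattice has rank $r\leq 4$. Its determinant is at most $2^r$ in absolute value, whatever the order of $g$, and so Hermite's inequality produces a class of square $\pm2$. This one observation (Proposition \ref{PropRoots}) replaces both halves of the original argument. The proof is in \S\ref{SectionProof}, and it quotes only the general facts of \S\ref{SectionPrelim}, on which \cite{DMP} also relies. The determinant estimate also recovers the bound on the Picard rank that \cite{DMP} obtains from the Leech lattice, see Corollary \ref{CoroRank}.

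Several of the ideas have appeared before. The reduction to an isotropic class, the exclusion of $(-2)$-classes and the passage from $g$ to $g^2$ are taken from \cite{DMP}. Prieto--Monta\~nez \cite{PM24} observed that Meyer's theorem alone settles Picard rank at least $4$, with no need for $g$, and that there are manifolds of Picard rank $3$ which are not moduli spaces. For Kummer-type manifolds, Dutta, Mattei, Muller and Nuer \cite{DMMN} proved an analogue of Theorem \ref{ThmMain} with exceptions in Picard rank $3$, which come from the root lattices $A_1^{\oplus 2}$ and $A_2$. The determinant estimate is standard, see for instance \cite[\S1]{AS26}, and determinants of co-invariant lattices are compared with sphere packing bounds in \cite{GGOV,FWZ,AS26}. Our point is that Hermite's bound needs only anisotropy, so that it also applies directly to the indefinite co-invariant lattices that occur here.

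\subsection{Preliminaries}\label{SectionPrelim}

Let $X$ be a projective HK manifold of K3$^{[n]}$-type and Picard rank $\rho$, and equip $H^2(X,\Z)$ with the Beauville--Bogomolov--Fujiki form. The N\'eron--Severi lattice $\NS(X)$ has signature $(1,\rho-1)$. The classes of positive square in $\NS(X)_{\mathbb R}$ form two opposite cones, and the \textsl{positive cone} $\mathcal C_X$ is the one containing the ample classes. An ample class pairs positively with every element of $\mathcal C_X$ and with every non-zero effective divisor. We use the following facts.

\begin{enumerate}
\item[(A)] Every $g\in\Bir(X)$ is an isomorphism in codimension one and induces a Hodge isometry $g^*$ of $H^2(X,\Z)$. This isometry is a monodromy operator, and it preserves $\mathcal C_X$ and the set of effective classes (\cite{Huy99}, \cite[Thm.\ 3.1]{Mar11}). If $g^*=\Id$, then $g=\Id$ \cite{Bea83,HT13}.

\item[(B)] There is a natural primitive embedding of $H^2(X,\Z)$ in the \textsl{Mukai lattice} $\ML$, the even unimodular lattice of signature $(4,20)$. Its image is $v^\perp$ for a primitive class $v$ with $v^2=2n-2>0$, and every monodromy operator extends to an isometry of $\ML$ (\cite[Thm.\ 1.10]{Mar10}, \cite[Cor.\ 9.5]{Mar11}).

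\item[(C)] If $\delta\in\NS(X)$ and $\delta^2=-2$, then some non-zero integer multiple of $\delta$ is effective (\cite[Thm.\ 1.11]{Mar13}, \cite[Thm.\ 9.17]{Mar11}).

\item[(D)] (Meyer) An indefinite lattice of rank at least $5$ contains a non-zero class of square zero \cite[Ch.\ IV, \S3.2, Cor.\ 2]{Ser73}.
\end{enumerate}

The \textsl{algebraic part} of $\ML$ is $\MLalg\coloneqq\{x\in\ML \mid (x,\sigma)=0\}$. It contains $\NS(X)\oplus\Z v$ with finite index, so its signature is $(2,\rho-1)$. Moduli spaces are detected by the following known criterion, which does not involve self-maps.

\begin{theorem}[Addington, Huybrechts, Bayer--Macr\`i]\label{ThmCriterion}
If $\MLalg$ contains a class $e\neq0$ with $e^2=0$, then there are a projective K3 surface $S$, a class $\alpha\in\Br(S)$ and a polarization $H$ such that $X$ is isomorphic to a moduli space of $H$-stable $\alpha$-twisted sheaves on $S$.
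\end{theorem}

With ``birational'' in place of ``isomorphic'', this is \cite[Lem.\ 2.6 and proof of Prop.\ 4.1]{Huy17}, extending \cite[Prop.\ 4]{Add16}. The hypothesis there is that $\MLalg$ contains a rescaled hyperbolic plane $U(k)$; such a plane is spanned by $e$ and $2(e,f)f-f^2e$, for any $f\in\MLalg$ with $(e,f)\neq0$. The birational model $X$ is then a moduli space of Bridgeland stable objects \cite[Thm.\ 1.2]{BM14b}, hence of stable twisted sheaves on a Fourier--Mukai partner \cite[\S7]{BM14a}. These steps are assembled in \cite[\S1]{PM24}.

\medskip
\textbf{Notation:} A lattice $L$ is a free $\Z$-module of finite rank with a non-degenerate symmetric pairing, which we allow to be $\Q$-valued. Its dual is $L^\vee\subset L_\Q$ and its Gram determinant is $\det L$. It is \textsl{anisotropic} if $x^2\neq0$ for all non-zero $x\in L$, or equivalently for all non-zero $x\in L_\Q$.

For an isometry $\varphi$ of $\ML$ of finite order, the \textsl{co-invariant lattice} $L_\varphi\subset\ML$ is the orthogonal complement of the invariant classes. Over $\Q$, the kernel and the image of $1-\varphi$ are complementary and orthogonal. Hence $L_\varphi=\ML\cap(1-\varphi)\ML_\Q$ is a primitive non-degenerate sublattice, and it is zero only if $\varphi=\Id$.

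\section{Short classes in co-invariant lattices}\label{SectionProof}

We prove Theorem \ref{ThmMain} after two statements on lattices and one on $X$. The first is Hermite's inequality. We recall its classical proof, to make clear that the form need not be definite.

\begin{lemma}[Hermite]\label{LemmaHermite}
Let $L$ be an anisotropic lattice of rank $r\geq1$, and let $m$ be the minimum of $|x^2|$ over the non-zero $x\in L$. Then
\[
m^r\leq(4/3)^{r(r-1)/2}\,|\det L|.
\]
\end{lemma}

\begin{proof}
The values of the form have bounded denominators, so $m>0$ is attained at a primitive class $e$. The case $r=1$ is clear. For $r>1$, the orthogonal projection $L'$ of $L$ to $e^\perp\subset L_\Q$ is an anisotropic lattice of rank $r-1$, and $|\det L|=m\,|\det L'|$. Every non-zero $y\in L'$ has a lift $y+te\in L$ with $|t|\leq1/2$. Thus $m\leq|y^2|+m/4$, that is, $|y^2|\geq3m/4$. By induction,
\[
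(3m/4)^{r-1}\leq(4/3)^{(r-1)(r-2)/2}\,|\det L|/m,
\]
which is the desired inequality.
\end{proof}

The next proposition is the key step. In its second part we split off one reflection at a time, as one does for involutions in a Weyl group.

\begin{proposition}\label{PropRoots}
Let $\varphi\neq\Id$ be an isometry of $\ML$ of finite order such that $L_\varphi$ is anisotropic of rank $r\leq4$.
\begin{enumerate}
\item The lattice $L_\varphi$ contains a class of square $2$ or $-2$.
\item If $\varphi^2=\Id$, then $L_\varphi$ is definite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $L=L_\varphi$ and let $y\in L^\vee$. Since $L$ is primitive and $\ML$ is unimodular, some $x\in\ML$ defines the same linear form on $L$ as $y$. Then $x-y$ is orthogonal to $L$, hence invariant, and so $(1-\varphi)y=(1-\varphi)x\in L$. Therefore $(1-\varphi)L^\vee\subset L\subset L^\vee$. The eigenvalues of $1-\varphi$ on $L_\Q$ have the form $1-\zeta$ for roots of unity $\zeta\neq1$, and we obtain
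\begin{equation}\label{EqDet}
|\det L|=[L^\vee:L]\leq[L^\vee:(1-\varphi)L^\vee]=\bigl|\det\bigl((1-\varphi)|_{L_\Q}\bigr)\bigr|\leq2^r.
\end{equation}
Lemma \ref{LemmaHermite} now gives $0<m\leq2\,(4/3)^{3/2}<4$. As $L$ is even, $m=2$.

(2) Here $L_\varphi$ is the $(-1)$-eigenlattice of $\varphi$. By (1) it contains a class $\delta_1$ of square $\pm2$. The reflection $R\colon x\mapsto x-\frac{2(x,\delta_1)}{\delta_1^2}\delta_1$ preserves $\ML$. The isometry $\varphi R$ fixes $\delta_1$ and agrees with $\varphi$ on $\delta_1^\perp$. Hence $(\varphi R)^2=\Id$, and $L_{\varphi R}=L_\varphi\cap\delta_1^\perp$ is anisotropic of rank $r-1$. Repeating this, we find pairwise orthogonal classes $\delta_1,\dots,\delta_r\in L_\varphi$ of square $\pm2$. If two of them had opposite squares, their sum would be isotropic. So all the squares are equal, and $L_\varphi$ is definite.
\end{proof}

Now let $g$ be as in Theorem \ref{ThmMain}. Using (A) and (B), choose an isometry $\varphi$ of $\ML$ extending $g^*$. It satisfies $\varphi(v)=\pm v$, and hence has finite order. Since $\varphi$ fixes $\sigma$, the image of $1-\varphi$ is orthogonal to $\sigma$. Thus
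\[
L_\varphi\subset\MLalg\qquad\text{and}\qquad K\coloneqq L_\varphi\cap v^\perp\subset\NS(X).
\]
All we need to know about $K$ comes from the usual averaging argument, compare \cite[\S2]{DMP}.

\begin{lemma}\label{LemmaK}
We have $K\neq0$, and no class $\delta\in K$ satisfies $\delta^2>0$ or $\delta^2=-2$.
\end{lemma}

\begin{proof}
The group $K$ contains $(1-g^*)H^2(X,\Z)$, which is non-zero by (A). Suppose that $\delta\in K$ has $\delta^2>0$ or $\delta^2=-2$. Then some non-zero multiple $D$ of $\delta$ lies in $\mathcal C_X$ or, by (C), is effective. By (A) the same holds for every $(g^*)^iD$. For an ample class $h$ we get
\[
0<\sum_{i\in\Z/\ord(g)}\bigl((g^*)^iD,\,h\bigr)=\Bigl(D,\sum_{i\in\Z/\ord(g)}(g^*)^{-i}h\Bigr).
\]
This is absurd, because $D\in L_\varphi$ is orthogonal to all invariant classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Theorem \ref{ThmCriterion}, it suffices to rule out that $\MLalg$ is anisotropic. Suppose that it is. Its signature is $(2,\rho-1)$, so its rank is at most $4$ by (D). Hence $L_\varphi$ and its sublattice $L_{\varphi^2}$ are anisotropic of rank at most $4$.

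If some $\psi\in\{\varphi,\varphi^2\}$ is non-trivial and fixes $v$, then $L_\psi\subset K$. By Proposition \ref{PropRoots}(1), $K$ contains a class of square $\pm2$, contradicting Lemma \ref{LemmaK}.

Otherwise $\varphi(v)=-v$ and $\varphi^2=\Id$. Then $L_\varphi$ is definite by Proposition \ref{PropRoots}(2), and it is positive definite because it contains $v$. So every non-zero class of $K$ has positive square, which again contradicts Lemma \ref{LemmaK}.
\end{proof}

Although it is not needed above, the bound on the Picard rank in \cite[\S2]{DMP} also follows from \eqref{EqDet}, once Hermite's inequality is replaced by its sharp form for definite lattices.

\begin{corollary}\label{CoroRank}
Let $X$ and $g$ be as in Theorem \ref{ThmMain}. If $\ord(g)>2$, or if $g^*$ acts trivially on $H^2(X,\Z)^\vee/H^2(X,\Z)$, then $\rho\geq9$.
\end{corollary}

\begin{proof}
In the first case put $\psi=\varphi^2$. In the second, we may choose $\varphi$ with $\varphi(v)=v$ \cite[Cor.\ 1.5.2]{Nik79}, and we put $\psi=\varphi$. Then $0\neq L_\psi\subset K$. By Lemma \ref{LemmaK}, the non-degenerate even lattice $L_\psi$ is negative definite, with minimum $m\geq4$. Let $r$ be its rank. The proof of \eqref{EqDet} used neither anisotropy nor the bound on the rank, so
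\[
4^r\leq m^r\leq\gamma_r^r\,|\det L_\psi|\leq\gamma_r^r\,2^r,
\]
where $\gamma_r$ is Hermite's constant. For $r=1,\dots,7$ the values of $\gamma_r^r$ are $1,\frac43,2,4,8,\frac{64}3,64$ (see \cite{Bli35} and \cite[Ch.\ 1]{CS}), each smaller than $2^r$. Hence $r\geq8$. Since $\NS(X)$ also contains a class of positive square, $\rho\geq9$.
\end{proof}

\end{document}
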